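\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\V}{{\cal V}}
\newcommand{\W}{{\cal W}}
\newcommand{\RR}{{\cal R}_\#}
\newcommand{\ZK}{\mathbb{Z}{\cal K}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{\large LADDER DESCRIPTION OF $C_k$-MOVES AND VASSILIEV INVARIANTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taniyama and Yasuhara proved that the Vassiliev invariants of type
$(k_1,\dots,k_l)$, and even the additive ones, classify oriented knots up to
$C_k$-moves, where $k=k_1+\cdots+k_l$. The case $k_1=\cdots=k_l=1$ is the
Gusarov--Habiro theorem. We give a short self-contained proof for all types.
A one-branched $C_m$-move can be placed along an arc that meets the knot in
$m+1$ points, and pushing this arc across the knot is a one-branched
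$C_{m+1}$-move. The theorem follows by moving one such arc into a small ball.
\end{abstract}

\head{Introduction}

In the 1990s K. Habiro \cite{H} and M. Gusarov \cite{G2} found the geometric
meaning of Vassiliev invariants of knots: those of order less than $k$ detect
exactly what cannot be changed by $C_k$-moves. K. Taniyama and A. Yasuhara
\cite{TY1} then replaced the crossing changes in the definition of these
invariants by disjoint moves $C_{k_1},\dots,C_{k_l}$, and showed that the
conclusion persists whenever $k_1+\cdots+k_l=k$. We give a simpler proof of
their theorem (Theorem 1.4 below).

Habiro's argument rests on the calculus of claspers. The argument of
\cite{TY1} first reduces $C_k$-moves to one-branched ones. It then writes knots
as band sums with link models, and disentangles a growing labelled family of
these by a lemma that exchanges a $C_i$-band and a $C_j$-band. T. Stanford's
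approach through pure braids \cite{S1}, continued in \cite{CMS} and \cite{CDM},
gives a characterization by the lower central series. That characterization
must still be translated into $C_k$-moves to give the theorem considered here.

Two observations shorten the proof. First, a one-branched move can be put in
the form of a {\it ladder}, a thin neighbourhood of an arc across which the
knot runs in rungs, and moving a ladder produces only one-branched moves. So
the reduction to one-branched moves is not needed; it comes out as a corollary.
Second, it suffices to treat the types $(m,1,\dots,1)$. Only one ladder is then
present at a time, and the only obstacles to its motion are the knot and its
double points. So we need no link models, no exchange lemma and no labelled
families. The one explicit deformation left is a conjugation in the braid group
on three strands (Lemma 2.1).

Several ideas come from earlier work. The group of knots is due to Gusarov
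\cite{G1} and Habiro \cite{H}, and composite relators to Stanford \cite{S1}.
Turning a move into a connected summand modulo higher moves, and constructing
inverses in this way, is the strategy of \cite{H}, \cite{S1} and \cite{TY1}.
Our Lemmas 2.2 and 3.2 are forms of \cite[Lemmas 2.1 and 3.8]{TY1}; compare the
band trivializations of \cite{TY2}. Identity (2.1) is the algebraic form of a
splitting drawn in \cite{TY1}, and Lemma 2.3 uses an argument of Stanford
\cite{S2}. None of these results is assumed below.

\head{1. Definitions and Main Result}

All objects are tame, and knots are oriented and lie in the oriented $S^3$. We
begin with the definitions of \cite{TY1}.

A {\it local move} is a pair $(T_1,T_2)$ of tangles in a ball $B$ whose arcs
join the same pairs of points, each $T_i$ being {\it trivial}, that is, lying
on a properly embedded disk. Two arcs with the same ends count as one
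{\it strand} of the move. Moves are {\it equivalent} if they differ by an
orientation preserving homeomorphism of balls and by isotopies of $T_1$ and of
$T_2$ relative to $\partial B$.

In the cylinder $Z=B^2\times[-1,1]$ consider the two {\it hooks}
\[
\bigl(t/2,\ 0,\ h-(1+h)t^2\bigr),\qquad
\bigl(0,\ t/2,\ -h+(1+h)t^2\bigr)\qquad(-1\le t\le1).
\]
For $h=1/2$ they are hooked together and form the {\it clasp} $\alpha$. For
$h=-1/2$ they form a tangle $\alpha_0$ that misses the disk $B^2\times\{0\}$.
The boundary of this disk is the {\it waist} of $Z$. The half-turns
\[
\rho(z_1,z_2,z_3)=(-z_1,-z_2,z_3),\qquad \tau(z_1,z_2,z_3)=(z_2,z_1,-z_3)
\]
preserve $\alpha_0$, $\alpha$ and the waist. The first reverses each hook and
the second exchanges the hooks. A {\it $C_1$-move} is a move equivalent to
$(\alpha_0,\alpha)$. Seen along the axis of $Z$ this is the usual crossing
change, and it is equivalent to its inverse $(\alpha,\alpha_0)$.

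Given a strand of a local move, choose thin tubes $\psi_1,\psi_2:Z\to B$ about
its two arcs which agree on the end disks, and which are isotopic relative to
$\partial B$ when the other strands are ignored. To {\it substitute} a tangle
$A\subset Z$ for the strand is to replace its arcs by $\psi_1(A)$ and
$\psi_2(A)$. Twisting both tubes gives an equivalent move, since the twist is
absorbed by a homeomorphism of $B$ supported near one end disk. Substituting
$\alpha$ is called {\it doubling}. Because of $\tau$, the direction of the
tubes does not matter for doubling. A {\it $C_{k+1}$-move} is obtained by
doubling a strand of a $C_k$-move, and {\it $C_k$-equivalence} of knots is
generated by $C_k$-moves and isotopy.

Let $\ZK$ be the free abelian group on the set ${\cal K}$ of knot types.
Suppose that $l$ disjoint balls are given, and that a $C_{k_i}$-move can be
applied to a knot $K$ in the $i$th ball. For $P\subset\{1,\dots,l\}$ let $K_P$
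be the result of applying the moves with $i\in P$. The sums
$\sum_P(-1)^{|P|}K_P$ generate a subgroup $\V(k_1,\dots,k_l)$ of $\ZK$. The
{\it composite relators} $K\#J-K-J$ generate a subgroup $\RR$. The images of a
knot in
\[
\ZK/\V(k_1,\dots,k_l)\quad\mbox{and}\quad \ZK/(\V(k_1,\dots,k_l)+\RR)
\]
are its {\it universal Vassiliev invariant} $v_{(k_1,\dots,k_l)}$ and its
{\it universal additive Vassiliev invariant} $w_{(k_1,\dots,k_l)}$ {\it of type}
$(k_1,\dots,k_l)$. We write $1^n$ for $n$ entries equal to $1$.

We shall work with a smaller class of moves. A {\it chain of length $1$} is the
axis of $Z$. A {\it chain of length $a+1$} is obtained from $\alpha$ by
replacing either hook with a chain of length $a$, placed in a tube about that
hook. A {\it linear move of degree $m$}, or {\it $L_m$-move}, is a move
equivalent to a crossing change with a chain of length $m$ substituted for one
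strand. These are the one-branched moves of \cite{TY1}. An $L_m$-move is a
$C_m$-move, and its inverse is an $L_m$-move. Using linear moves in the
definitions above, we obtain {\it $L_k$-equivalence} and subgroups
\[
\W(k_1,\dots,k_l)\subset\V(k_1,\dots,k_l),\qquad \W(1^k)=\V(1^k).
\]

In the following statements $k_1,\dots,k_l$ are positive integers with sum $k$.

\st{Theorem 1.1.} $\W(k)\subset\V(k_1,\dots,k_l)\subset\V(1^k)$.

\st{Theorem 1.2.} $\V(1^k)\subset\W(k)+\RR$.

\st{Theorem 1.3.} {\it Connected sum makes the set ${\cal K}/L_k$ of
$L_k$-equivalence classes an abelian group.}

\medskip
The main result is a formal consequence of these three.

\st{Theorem 1.4.} (Taniyama--Yasuhara \cite[Theorem 1.6]{TY1})
{\it For knots $K_1$ and $K_2$, each of the following implies the others.

{\rm(1)} $K_1$ is $C_k$-equivalent to $K_2$.

{\rm(2)} $v_{(k_1,\dots,k_l)}(K_1)=v_{(k_1,\dots,k_l)}(K_2)$.

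{\rm(3)} $w_{(k_1,\dots,k_l)}(K_1)=w_{(k_1,\dots,k_l)}(K_2)$.

{\rm(4)} $K_1$ is $L_k$-equivalent to $K_2$.}

\st{Proof.} Condition (4) gives $K_1-K_2\in\W(k)$, hence (2) by Theorem 1.1.
Clearly (2) implies (3). By Theorems 1.1 and 1.2, (3) gives
$K_1-K_2\in\W(k)+\RR$. By Theorem 1.3, sending a knot to its class defines a
homomorphism $\xi:\ZK\to{\cal K}/L_k$. It vanishes on $\W(k)$ and on $\RR$, so
(3) implies (4). Thus (2), (3) and (4) are equivalent for every type with sum
$k$. Finally (4) implies (1), and (1) implies (2) for the type $(k)$, hence
(4). $\Box$

\medskip
The type $(1^k)$ gives the Gusarov--Habiro theorem. The equivalence of (1) and
(4) is Habiro's reduction to one-branched moves for knots
\cite[Corollary 2.3]{TY1}. It shows that $\V(k)=\W(k)$, so the other main
results of \cite{TY1} follow as well.

\st{Corollary 1.5.} {\it We have
$\V(k)\subset\V(k_1,\dots,k_l)\subset\V(k)+\RR$. The $C_k$-equivalence classes
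form an abelian group, and its natural map to $\ZK/(\V(k)+\RR)$ is an
isomorphism, with inverse induced by $\xi$.} $\Box$

\medskip
Section 2 contains the proof of Theorem 1.1, and Section 3 the proofs of
Theorems 1.2 and 1.3.

\head{2. Linear moves}

A linear move can be seen as a crossing change in several ways, and we record
each way by a circle on $\partial B$. Substitute chains of lengths $a$ and $b$
for the two strands of $(\alpha_0,\alpha)$. The image of the waist under an
equivalence from this move to a move $(T_1,T_2)$ is called an
{\it $(a,b)$-belt} of $(T_1,T_2)$. It divides $\partial B$ into a {\it first}
and a {\it second side}, containing the ends of the first and of the second
chain. An $L_m$-move is the same as a move with a $(1,m)$-belt. By $\tau$, an
$(a,b)$-belt becomes a $(b,a)$-belt when its sides are interchanged.

The equivalences that make doubling well defined are supported away from the
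waist, and $\rho$ reverses the strand that is doubled. Hence:

\medskip\noindent
$(*)$ {\it Up to equivalences preserving the belt, there is only one move with
a $(1,2)$-belt. It has a self-equivalence that preserves the belt and exchanges
the two strands on the second side.}

\medskip
Let $\sigma_1,\sigma_2$ be the standard generators of the braid group on three
strands $p,q,r$, listed from left to right. Put
\[
x=\sigma_1^2,\qquad y=\sigma_2^2,\qquad \Delta=(1,\ xyx^{-1}y^{-1}).
\]
Let $c$ and $c'$ be the boundaries of the vertical disks which, in the trivial
braid, lie between $p$ and $q$ and between $q$ and $r$ respectively. For both
circles we take the left side as the first. The next lemma expresses the
familiar symmetry of the delta move of \cite{MN}.

\st{Lemma 2.1.} {\it The circle $c$ is a $(1,2)$-belt of $\Delta$, and $c'$ is
a $(2,1)$-belt of $\Delta$.}

\st{Proof.} Multiplying both braids on the right by $y$ is an equivalence
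supported away from $c$. It turns $\Delta$ into $(y,xyx^{-1})$. Now apply a
half twist about the first two points of the base disk, at all heights at once.
This conjugates both braids and gives
\[
(\sigma_1^{-1}y\sigma_1,\ \sigma_1y\sigma_1^{-1}),
\]
shown in Fig.~2.1. Slide the ends of $q$ to the left face and those of $r$ to
the right face. Then $q$ and $r$ form a clasp in a horizontal tube, and $p$
passes in front of the tube in the first tangle and behind it in the second.
The half twist has carried the disk bounded by $c$ to a vertical disk lying
between $p$ and the tube in the first tangle. So we have a crossing change with
one strand doubled, and $c$ is its waist.

For $c'$, multiply instead on the left by $x^{-1}$, which is an equivalence
supported away from $c'$. This gives $(x^{-1},yx^{-1}y^{-1})$, which is
conjugate to $(\sigma_2^{-1}x^{-1}\sigma_2,\ \sigma_2x^{-1}\sigma_2^{-1})$. The
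same argument applies, with $r$ passing the clasp of $p$ and $q$. $\Box$

\begin{center}
\begin{tikzpicture}[thick,ov/.style={preaction={draw=white,line width=5pt}}]
\def\hooks{
 \draw[ov,rounded corners=8pt] (0.4,2.4)--(0.4,1.55)--(2.3,1.55);
 \draw[ov,rounded corners=8pt] (0.4,0)--(0.4,0.85)--(2.3,0.85);
 \draw[rounded corners=8pt] (3.6,2.4)--(3.6,1.55)--(2.8,1.55);
 \draw[rounded corners=8pt] (3.6,0)--(3.6,0.85)--(2.8,0.85);
 \draw (2.3,0.85) arc (-90:0:0.35);
 \draw (2.8,1.55) arc (90:180:0.35);
 \draw[ov] (2.3,1.55) arc (90:0:0.35);
 \draw[ov] (2.8,0.85) arc (270:180:0.35);
 \node at (0.4,2.65) {$q$};
 \node at (1.4,2.65) {$p$};
 \node at (3.6,2.65) {$r$};}
\hooks
\draw[ov] (1.4,0)--(1.4,2.4);
\draw[->] (4.4,1.2)--(5.4,1.2);
\begin{scope}[xshift=5.8cm]
\draw (1.4,0)--(1.4,2.4);
\hooks
\end{scope}
\end{tikzpicture}

Fig. 2.1
\end{center}

Write $\Delta(a,b)$ for any move obtained from $\Delta$ by substituting a chain
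of length $a$ for $p$ and a chain of length $b$ for $r$.

\st{Lemma 2.2.} {\it Let $a,b\ge1$.

{\rm(1)} Up to equivalence, the moves with an $(a,b+1)$-belt are the moves
$\Delta(a,b)$ with the belt $c$, and the moves with an $(a+1,b)$-belt are the
moves $\Delta(a,b)$ with the belt $c'$.

{\rm(2)} Up to equivalence, the moves $\Delta(a,b)$ are exactly the
$L_{a+b}$-moves.

{\rm(3)} Let a tube contain a clasp whose hooks have been replaced by chains of
lengths $a$ and $b$. A crossing change between this tube and a single strand is
an $L_{a+b}$-move.}

\st{Proof.} (1) By the definition of a chain of length $b+1$, a move with an
$(a,b+1)$-belt is obtained from the move with a $(1,2)$-belt by substituting a
chain of length $a$ for the strand on the first side, and a chain of length $b$
for one of the two other strands. By Lemma 2.1 and $(*)$ we may take that move
to be $\Delta$ with the belt $c$, and the chosen strands to be $p$ and $r$. The
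case of $c'$ is the same.

(2) By (1), a move has an $(i,j+1)$-belt if and only if it has an
$(i+1,j)$-belt. So it has an $(a,b+1)$-belt if and only if it has a
$(1,a+b)$-belt.

(3) By Lemma 2.1 for $c$, this move is $\Delta$ with the two chains substituted
for $q$ and $r$. By $(*)$ for $c'$, a self-equivalence of $\Delta$ exchanges
$p$ and $q$ and preserves $r$. So the move is equivalent to some
$\Delta(a,b)$. $\Box$

\medskip
We now compute in the free abelian group on tangles up to isotopy relative to
the boundary. As usual, a tangle or knot with transverse double points stands
for the alternating sum of its resolutions.

\st{Lemma 2.3.} {\it For a $C_m$-move $(T_1,T_2)$, the difference $T_2-T_1$ is
an integral combination of tangles with $m$ double points.}

\st{Proof.} The move has $m+1$ strands, and deleting any one of them makes
$T_1$ and $T_2$ isotopic. This is clear for $m=1$, and it survives doubling.
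Indeed, if an old strand is deleted, the old isotopy carries one tube to the
other. If a new hook is deleted, the other hook retracts to the end of the
tube, which has the effect of deleting the doubled strand.

Number the strands $0,\dots,m$, and project onto a disk containing $T_1$, so
that $T_1$ has no crossings. In a diagram of $T_2$, let $S_i$ be the set of
crossings at which strand $i$ is the underpass. For $P\subset\{1,\dots,m\}$,
let $T(P)$ be the result of switching the crossings in all $S_i$ with $i\in P$.
In $T(P)$ the strands in $P$ lie above the others. The upper layer is the
mirror image of a subtangle of $T_2$, and the lower layer is a subtangle of
$T_2$. If $P\ne\emptyset$, both subtangles are proper, so each layer is
isotopic to the corresponding flat part of $T_1$. Thus $T(P)=T_1$ for
$P\neq\emptyset$, and
\[
T_2-T_1=\sum_P(-1)^{|P|}T(P).
\]
The sets $S_1,\dots,S_m$ are disjoint. If we switch the crossings of each set
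one at a time, the right side telescopes into a signed sum of tangles with one
double point in each $S_i$. $\Box$

\st{Proof of Theorem 1.1.} The second inclusion follows by applying Lemma 2.3
in each of the $l$ balls. For the first, it is enough to show that
$\W(a+b,\dots)\subset\W(a,b,\dots)$, where the dots stand for the same further
entries. Repeating this gives $\W(k)\subset\W(k_1,\dots,k_l)$.

By Lemma 2.2(2), an $L_{a+b}$-move is some $\Delta(a,b)$. Right multiplication
by $yx$ turns $\Delta$ into $(yx,xy)$, and
\[
xy-yx=(1-x)(1-y)-(1-y)(1-x).\tag{2.1}
\]
Each product on the right is the alternating sum over two crossing changes in
disjoint balls, one between $p$ and $q$ and one between $q$ and $r$. Substitute
the two chains for $p$ and $r$ throughout (2.1), using the tubes obtained by
translating a small horizontal disk along the strands. A chain can be squeezed
by isotopy into any short piece of its tube, leaving parallel arcs elsewhere.
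In each product, squeeze the chain on $p$ into the ball of $x$, and the chain
on $r$ into the ball of $y$. The product becomes the alternating sum over an
$L_a$-move and a disjoint $L_b$-move. All this takes place inside the ball of
the original move, so the other balls are unaffected. $\Box$

\head{3. Ladder description}

\noindent{\bf Lemma 3.1.} {\it Every $L_m$-move is equivalent to a move
$(T_1,T_2)$ in the ball $[0,m+2]\times B^2$ with the following properties.

{\rm(1)} $T_1=\{1,\dots,m+1\}\times d$, where $d$ is a diameter of $B^2$.

{\rm(2)} For $j=1,\dots,m$, the circle $c_j=\{j+\frac12\}\times\partial B^2$ is
a $(j,m+1-j)$-belt.}

\st{Proof.} Start with a $(1,m)$-belt $c_1$. Given a $(j,m+1-j)$-belt $c_j$
with $j<m$, use Lemma 2.2(1) to identify the move with some $\Delta(j,m-j)$ and
$c_j$ with $c$. Let $c_{j+1}$ be $c'$. The first sides of $c_1,\dots,c_m$ are
nested disks, the $j$th containing the ends of exactly $j$ strands.

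Each belt bounds a disk in $B-T_1$, because the waist bounds a disk in
$Z-\alpha_0$. Cutting and pasting along innermost circles makes these $m$ disks
disjoint. They cut $B$ into a row of $m+1$ balls, each containing one arc of
$T_1$. This arc is unknotted in its ball, since it is unknotted in $B$. So we
can identify these balls, one after another, with the pieces of
$[0,m+2]\times B^2$ cut along the disks $\{j+\frac12\}\times B^2$. $\Box$

\medskip
Let $G$ be a knot, possibly with double points. An {\it $m$-ladder} on $G$ is a
copy $R\subset S^3$ of a ball as in Lemma 3.1, together with its move, such
that $G\cap R=T_1$. The arcs of $T_1$ are its {\it rungs}, and
$[1,m+1]\times\{0\}$ is its {\it spine}. Let $G[R]$ be the result of replacing
$T_1$ by $T_2$. By Lemma 3.1, every application of an $L_m$-move has this form.
Hence $\W(m,1^n)$ is generated by the differences $G[R]-G$, where $G$ has $n$
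double points and $R$ is an $m$-ladder on $G$.

Moving $R$ by an ambient isotopy that preserves $G$ changes $G[R]$ only by
isotopy. In particular we may take $R$ to be as thin a neighbourhood of its
spine as we like.

\st{Lemma 3.2.} {\it Let $R'$ be obtained from an $m$-ladder $R$ by pushing the
spine, at a point between two rungs, across an arc $s$ of $G$ without double
points. Then, up to isotopy, $G[R]$ and $G[R']$ differ by one $L_{m+1}$-move
whose ball contains no double point.}

\st{Proof.} We may keep $R$ fixed and move $s$ instead. Then, for some $j$, the
arc $s$ runs just outside $R$ along one half of $c_j$, and it is replaced by an
arc running along the other half. By the definition of a belt, $(R,T_2,c_j)$
is a copy of the cylinder $Z$ with its waist, containing a clasp whose hooks
have been replaced by chains of lengths $j$ and $m+1-j$. Enlarge the radius of
this cylinder slightly, so that it takes in both positions of $s$. In the
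enlarged ball we see a crossing change between $s$ and the tube $Z$. This is an
$L_{m+1}$-move by Lemma 2.2(3). $\Box$

\st{Lemma 3.3.} {\it Let $R$ be an $m$-ladder on a knot $G$ with $n$ double
points. There is a knot $J$, without double points, such that

{\rm(1)} if $n=0$, then $G[R]$ is $L_{m+1}$-equivalent to $G\#J$;

{\rm(2)} if $n\ge1$, then $G[R]-G\#J\in\W(m+1,1^{n-1})$.}

\st{Proof.} Choose a ball $U$, disjoint from $R$, that meets $G$ in an
unknotted arc. We move $R$ into $U$ in two steps.

First slide the rungs along $G$ into the interior of $U$, one at a time and the
foremost first, so that no rung meets another. The spine is dragged along. Away
from the double points this is done by an ambient isotopy preserving $G$.

To pass a double point, take local coordinates in which the branch carrying the
rung is the $z_1$-axis and the other branch is the $z_2$-axis. Turn the ladder
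about the rung so that the spine is locally parallel to the $z_3$-axis, and
slide the rung through the origin. Let $R_0$ and $R_1$ be the ladders before
and after. The two resolutions $G_+$ and $G_-$ of this double point move the
second branch slightly up or down. On each of them, the slide pushes the spine
across the second branch once, or not at all if the spine ends at this rung
before reaching that height. Since $G_\pm$ has $n-1$ double points, Lemma 3.2
gives
\[
G[R_0]-G[R_1]=(G_+[R_0]-G_+[R_1])-(G_-[R_0]-G_-[R_1])\in\W(m+1,1^{n-1}).
\]

Now all the rungs lie in $U$. Take a small ball outside $U$ that misses the
ladder, and expand it to the ball $S^3-{\rm int}\,U$ by an isotopy of $S^3$
fixed near the rungs. Apply this isotopy to the ladder alone. It carries the
ladder into $U$. In general position the spine crosses $G$ finitely many times,
away from the rungs and the double points. By Lemma 3.2 each crossing changes
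$G[R]$ by an $L_{m+1}$-move. If $n\ge1$, this change lies in $\W(m+1,1^n)$,
which is contained in $\W(m+1,1^{n-1})$ as we see by resolving one double
point.

For the final ladder $R'\subset U$, the knot $G[R']$ is obtained from $G$ by
tying some knot $J$ in the arc $G\cap U$. So $G[R']=G\#J$. $\Box$

\st{Proof of Theorem 1.2.} Let $G$ have $n\ge1$ double points, let $R$ be an
$m$-ladder on $G$, and take $J$ from Lemma 3.3. Every resolution $K$ of $G$
satisfies $K\#J-K\equiv J$ modulo $\RR$. The signs of the $2^n$ resolutions add
up to zero, so $G\#J-G\in\RR$. With Lemma 3.3(2) this gives
\[
\W(m,1^n)\subset\W(m+1,1^{n-1})+\RR .
\]
Therefore
\[
\V(1^k)=\W(1,1^{k-1})\subset\W(2,1^{k-2})+\RR\subset\cdots\subset\W(k)+\RR.
\quad\Box
\]

\st{Proof of Theorem 1.3.} A connected sum can be formed away from the ball of
a move, so ${\cal K}/L_k$ is a commutative monoid whose unit is the class of
the trivial knot $O$. We find an inverse of a knot $K$ by induction on $k$.
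Crossing changes unknot $K$, which settles $k=1$. Suppose that
\[
K\#J=K_0,\ K_1,\ \dots,\ K_N=O
\]
is a sequence of $L_k$-moves. By Lemma 3.3(1), each $K_i$ with $i\ge1$ is
$L_{k+1}$-equivalent to $K_{i-1}\#J_i$ for some knot $J_i$. Hence
$K\#J\#J_1\#\cdots\#J_N$ is $L_{k+1}$-equivalent to $O$. $\Box$

\end{document}
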